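\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the maximal density in aggregation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a density that spreads by porous medium diffusion with exponent $m$ and interacts with itself through a short-range potential. We prove that it stays bounded for all time by a constant that does not depend on the total mass, the size of the domain, or the range of the interaction. This holds in every dimension: for potentials of any strength if $m>2$, and throughout the range of strict linear stability if $m=2$. Examples show that neither threshold can be improved.
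\end{abstract}

\maketitle

\section{Setting and main results}

This paper concerns the aggregation-diffusion equation
\begin{equation}\tag{$E$}\label{E}
\begin{cases}
\partial_t u=\Delta u^m-\dv\big(u\,\nabla K*u\big)&\text{for }(x,t)\in\rr^d\times(0,\infty),\\
u(x,0)=u_0(x)\ge0&\text{for }x\in\rr^d.
\end{cases}
\end{equation}
Here $u$ is the density of a population, $m>1$, and $K$ is an even, exponentially decaying potential. The first term describes the avoidance of crowding. The second describes attraction or repulsion at a distance. When $K=0$ we recover the porous medium equation,
\begin{equation}\tag{PME}\label{PME}
\partial_tu=\Delta u^m,
\end{equation}
whose solutions never exceed their initial maximum. Solutions of \eqref{E} do exceed it, since attraction gathers the population into clumps.

The question we address is how dense these clumps can become. The available supremum bounds grow with the total mass, so they allow a very large population of moderate density to produce an arbitrarily high peak. The same question arises when the range of the interaction is small. Let $K^\ep=\ep^{-d}K(\cdot/\ep)$ and consider
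\begin{equation}\tag{$E_\ep$}\label{Eep}
\partial_t u=\Delta u^m-\dv\big(u\,\nabla K^\ep*u\big).
\end{equation}
If $u$ solves \eqref{Eep}, then $u(\ep x,\ep^2t)$ solves \eqref{E} and has $\ep^{-d}$ times the mass. A bound for \eqref{E} that is independent of the mass is therefore a bound for \eqref{Eep} that is independent of $\ep$.

\subsubsection*{Main results}
We state our estimates for smooth positive periodic solutions, with constants that do not depend on the period. The precise hypotheses are (A1) and (A2) in Subsection \ref{ss:ingredients}. They allow Gaussian and Morse potentials, as well as the Bessel kernel of $(1-\Delta)^{-1}$, for which \eqref{E} is a Keller--Segel system. No sign is imposed on $K$.

\begin{thm}\label{thm:super}
Assume (A1), (A2) and $m>2$. For every $\sigma\in(0,1]$ there is a constant $C$, depending only on $d$, $m$, $\sigma$ and the constants in (A1), such that
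\[
\sup_{\rr^d\times[0,\infty)}u\le\max\big\{(1+\sigma)\|u_0\|_\infty,\ C\big\}.
\]
\end{thm}

When $m=2$, diffusion and interaction have the same homogeneity, and the size of $K$ matters.

\begin{thm}\label{thm:crit}
Assume (A1), (A2), $m=2$ and
\begin{equation}\label{stable}
\sup_{\xi\in\rr^d}\hat K(\xi)\le2-\gamma\quad\text{for some }\gamma>0.
\end{equation}
There is a constant $C$, depending only on $d$, $\gamma$ and the constants in (A1), such that
\[
\sup_{\rr^d\times[0,\infty)}u\le C\|u_0\|_\infty .
\]
\end{thm}

Smoothness, positivity and periodicity can be removed by approximation.

\begin{cor}\label{cor}
Assume (A1), and either $m>2$, or $m=2$ and \eqref{stable}. For every $\ep>0$ and every nonnegative $u_0\in L^\infty(\rr^d)$, equation \eqref{Eep} has a global distributional solution with initial datum $u_0$ that is continuous for $t>0$ and obeys the bound of Theorem \ref{thm:super} or Theorem \ref{thm:crit}, respectively. The constants do not depend on $\ep$.
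\end{cor}

Both thresholds are optimal.

\begin{prop}\label{prop:sharp}
Let $K$ be a positive multiple of $e^{-|x|^2}$.
\begin{enumerate}
\item If $1<m<2$, there is no constant $C$ such that $\sup u\le C(1+\|u_0\|_\infty)$ for all solutions satisfying (A2).
\item If $m=2$, $\int K>2$ and $d\ge3$, then the weak solution whose initial datum is the indicator function of $B_R$ satisfies $\sup_t\|u(t)\|_\infty\ge cR^{d/2}$ for all large $R$.
\end{enumerate}
\end{prop}

\begin{rem}
For a Gaussian potential in dimension $d\ge3$, these results decide whether a bound of the form $C(1+\|u_0\|_\infty)$ holds in every case except $m=2$, $\int K=2$. We leave that case open. We also do not treat repulsive potentials with $m<2$.
\end{rem}

\subsubsection*{Interpretation of the hypotheses}
A perturbation $e^{i\xi\cdot x}$ of a constant state $\bar u$ grows at the rate
\[
|\xi|^2\,\bar u\,\big(\hat K(\xi)-m\bar u^{m-2}\big).
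\]
Thus both theorems assume that all sufficiently high constant densities are strictly stable. For $m>2$, low densities may be unstable, and the population may break up into clumps that go on merging. Theorem \ref{thm:super} says that the height of these clumps stays bounded throughout this process, however much mass they collect.

\subsubsection*{Motivation}
Topaz, Bertozzi and Lewis \cite{TBL} proposed \eqref{E} with $m=3$ as a model of swarming. They found that large stationary groups have a nearly constant interior density that does not depend on the size of the group. It is natural to ask whether the density is also limited during the evolution. A second motivation is the limit $\ep\to0$ in \eqref{Eep}. For the Keller--Segel system with $m>2$ it leads to phase separation and, after a change of time scale, to a Hele-Shaw flow with surface tension; see Mellet \cite{Mellet}. Corollary \ref{cor} keeps the densities bounded in this limit, on every time scale.

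\subsubsection*{Literature review}
We refer to Carrillo, Craig and Yao \cite{CCY} for a survey. Global existence and supremum bounds for equations of this type with data of finite mass were obtained by Kowalczyk \cite{Kow}, Calvez and Carrillo \cite{CC}, Bertozzi and Slep\v{c}ev \cite{BS}, and Bedrossian, Rodr\'iguez and Bertozzi \cite{BRB}, among others. The periodic problem was studied by Chayes, Kim and Yao \cite{CKY} and by Carrillo and Gvalani \cite{CG}. These arguments start from the conservation of mass and pass to higher norms, so their constants depend on the mass or on the period.

More is known about stationary solutions. Burger, Di Francesco and Franek \cite{BDF} identified the threshold for their existence when $m=2$. Burger, Fetecau and Huang \cite{BFH} studied their shape for general $m$. Delgadino, Yan and Yao \cite{DYY} proved their uniqueness for attractive potentials and $m\ge2$.

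The closest analogue of our results that we know is the theorem of Caffarelli and Muler \cite{CM}. It gives a supremum bound, uniform in the interface width, for the Cahn--Hilliard equation with a nonlinearity that is linear at infinity. Equation \eqref{E} is instead nonlocal and degenerate, and at $m=2$ the term that breaks the maximum principle remains of order one at high density.

\subsubsection*{Contribution of our work}
\begin{itemize}
\item As far as we know, Theorems \ref{thm:super} and \ref{thm:crit} are the first supremum bounds for \eqref{E} with attraction that are uniform in both time and mass.
\item Corollary \ref{cor} gives globally bounded solutions for data that do not decay, and a bound that is uniform in the singular limit $\ep\to0$.
\item Theorem \ref{thm:crit} requires no smallness beyond the stability condition \eqref{stable}.
\end{itemize}

\subsubsection*{Elements of the proofs of the main results}
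Both proofs argue by contradiction at the first time a high level is reached. The difficulty is that the interaction is as strong as a second order term at every large scale. Comparison with \eqref{PME} therefore loses something at each dyadic scale, and these losses must not be allowed to add up.

For $m>2$ we work with the deficit $w=\max u-u\ge0$. Because $K$ is even, the interaction is a double divergence of a quantity controlled by $w$ itself, so all errors are relative to $w$. This gives a doubling estimate, from which we deduce that $w$ cannot vanish. Doubling for equations in double divergence form goes back to Fabes and Stroock \cite{FS}. The way we absorb tails is modelled on the proof of the backward Harnack inequality by Fabes, Safonov and Yuan \cite{FSY}.

For $m=2$ we first bound local averages and then convert this into a pointwise bound. Hamel and Ryzhik \cite{HR} and Turanova \cite{Tur} use this two-step scheme for Fisher--KPP equations with nonlocal competition. Here there is no absorbing term, and we bound the averages by compactness, in the manner of Avellaneda and Lin \cite{AL} and Simon \cite{Sim}.

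\subsubsection*{Structure of our paper}
Section \ref{s:unit} contains two estimates at the unit scale. Theorem \ref{thm:super} is proved in Section \ref{s:super} and Theorem \ref{thm:crit} in Section \ref{s:crit}; these two sections can be read independently. Section \ref{s:rest} contains the proofs of Corollary \ref{cor} and Proposition \ref{prop:sharp}. The known results that we use are stated in the appendix as (F1)--(F5).

\subsection{Ingredients}\label{ss:ingredients}
\subsubsection{Assumptions}
\begin{enumerate}
\item[(A1)] $K$ is even, and for some $\delta>0$, $p>1$ and $A_0<\infty$,
\[
\|e^{\delta|x|}K\|_{L^1}+\|e^{\delta|x|}\nabla K\|_{L^1}+\|e^{\delta|x|}\nabla K\|_{L^p}\le A_0 .
\]
\item[(A2)] $u$ is a smooth positive solution of \eqref{E} that is periodic in $x$ with respect to some lattice.
\end{enumerate}
Replacing $u$ by $u(\lambda x,\lambda^2t)$ replaces $K$ by $K^{1/\lambda}$ and leaves $\sup\hat K$ unchanged. We may and do assume that $\delta=2$.

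\subsubsection{Notation}
We write $\hat K(\xi)=\int K(x)e^{-i\xi\cdot x}\,dx$, which is real, and $\jb{x}=(1+|x|^2)^{1/2}$. We set $Q_r(x,t)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0,0)$. Integrals with no domain are over $\rr^d$. The letters $C$ and $c$ denote positive constants that depend only on the parameters named in the theorem being proved. Any further dependence is shown by a subscript.

\section{Estimates at the unit scale}\label{s:unit}

In this section $0<\theta\le1/2$, and $u$ is a smooth function on $\rr^d\times[0,T]$ such that
\begin{equation}\label{norm}
\begin{gathered}
\partial_tu=\Delta u^m-\dv(ub),\qquad |b|\le1,\\
0<u\le1,\qquad u(\cdot,0)\le1-\theta,\qquad u(0,T)=1 .
\end{gathered}
\end{equation}
Constants may depend on $\theta$. The deficit $w=1-u$ satisfies
\begin{equation}\label{weq}
\partial_tw=\dv(\mathsf a\nabla w)+\dv(ub),\qquad \mathsf a=mu^{m-1}.
\end{equation}
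Where $w\le1/2$, the coefficient $\mathsf a$ lies between $m2^{1-m}$ and $m$. For $t<0$ we define $w(x,t)=w(x,0)\ge\theta$ and $b(x,t)=0$.

\begin{lem}\label{lem:harnack}
For every $\Lambda\ge1$,
\[
\int_{T-2}^{T-1}\int_{B_\Lambda}w\le C_\Lambda\sup_{B_{2\Lambda}\times(T-3,T)}|b| .
\]
\end{lem}
\begin{proof}
Let $G$ be a smooth concave function on $[0,\infty)$ with $G(0)=0$ and $G'(0)=1$ that is constant on $[\theta,\infty)$. Then $G(w)\ge cw$. For $t>0$, \eqref{weq} gives
\[
\partial_tG(w)=\dv\big(\mathsf a\nabla G(w)\big)+\dv\big(G'(w)ub\big)-G''(w)\big(\mathsf a|\nabla w|^2+ub\cdot\nabla w\big).
\]
The functions $G'(w)$ and $G''(w)$ vanish unless $w\le1/2$. Hence the last term is at least $-C|b|^2$, and we may replace $\mathsf a$ by $\max\{\mathsf a,m2^{1-m}\}$. Since $G(w)$ is constant for $t\le0$, the resulting inequality holds weakly on $\rr^d\times(-\infty,T)$. We apply the weak Harnack inequality in (F2) to $G(w)$, and use $G(w(0,T))=0$ and $|b|^2\le|b|$.
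\end{proof}

\begin{lem}\label{lem:local}
For all $x\in\rr^d$ and $t\le T$,
\[
w(x,t)\le C\int_{Q_1(x,t)}w+C\sup_{Q_1(x,t)}|b| .
\]
\end{lem}
\begin{proof}
Since $w\le1$, there is nothing to prove if the integral is bounded below by a constant. This is the case when $t\le1/2$, because $w\ge\theta$ at negative times. If $t>1/2$, then (F1) bounds the H\"older norm of $w$ in $Q_{1/4}(x,t)$. So either the integral is bounded below, or $w\le1/2$ in $Q_{1/4}(x,t)$. In the second case \eqref{weq} is uniformly parabolic there, and the local maximum principle in (F2) gives the claim.
\end{proof}

\section{Supremum bound for $m>2$}\label{s:super}

\subsection{Outline}
After dividing $u$ by a high level that it reaches, we obtain a solution of
\begin{equation}\label{kappa}
\partial_tu=\Delta u^m-\kappa\dv(u\nabla K*u)
\end{equation}
with $\kappa$ small. We will prove:

\begin{prop}\label{prop:kappa}
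For each $\theta\in(0,1/2]$ there is $\kappa_0>0$ such that, for $0\le\kappa\le\kappa_0$, no smooth periodic solution of \eqref{kappa} on $\rr^d\times[0,T]$ satisfies the second line of \eqref{norm}. The number $\kappa_0$ depends neither on $T$ nor on the period.
\end{prop}

Suppose that $u$ is such a solution. Since $\int\nabla K=0$, the drift is
\begin{equation}\label{drift}
b=\kappa\nabla K*u=-\kappa\nabla K*w ,
\end{equation}
and $|b|\le1$ for small $\kappa$. Lemma \ref{lem:harnack} bounds the deficit near the origin by $\kappa$ times a weighted integral of the deficit over the whole space. This is a contradiction, provided that a fixed fraction of the weighted integral comes from a bounded region. The next two subsections establish that fact.

\subsection{Weighted integrals of the deficit}
We have $1-u^m=aw$ with $1\le a\le m$. For a smooth, exponentially decaying $\varphi$, we define
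\[
\Theta\varphi(x)=\int|\nabla K(z)|\,|\nabla\varphi(x)-\nabla\varphi(x-z)|\,dz .
\]
Because $\nabla K$ is odd and has integral zero,
\[
\int u\,(\nabla K*u)\cdot\nabla\varphi
=\frac12\iint\big(u(x)u(y)-1\big)\nabla K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\,dx\,dy .
\]
Moreover, $0\le1-u(x)u(y)\le w(x)+w(y)$. Therefore, for $0<t<T$,
\begin{equation}\label{star}
\Big|\frac{d}{dt}\int w\varphi-\int w\,(\partial_t\varphi+a\Delta\varphi)\Big|\le\kappa\int w\,\Theta\varphi .
\end{equation}

For $\rho\ge1$ we set
\[
\varphi_\rho(x)=e^{-\jb{x/\rho}},\qquad J_\rho(t)=\int w(x,t)\varphi_\rho(x)\,dx,\qquad D=J_1(T).
\]
We have $|\nabla^2\varphi_\rho|\le C\rho^{-2}\varphi_\rho$ and $\varphi_\rho(x-z)\le e^{|z|}\varphi_\rho(x)$. By (A1), $\Theta\varphi_\rho\le C\rho^{-2}\varphi_\rho$. Thus \eqref{star} yields
\begin{equation}\label{Jode}
|J_\rho'(t)|\le C\rho^{-2}J_\rho(t).
\end{equation}
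This also holds for $t<0$, where $J_\rho$ is constant. Since $J_1(0)>0$, we have $D>0$.

\begin{lem}\label{lem:barrier}
Let $A=2(md+1)$ and $\tau=1+T-t$. If $\kappa$ is small enough, then
\[
\int w(x,t)e^{-|x|^2/\tau}\,dx\le C\tau^AD\qquad\text{for }0\le t\le T.
\]
\end{lem}
\begin{proof}
We define
\[
R=\big(\tau^2/4+|x|^2\big)^{1/2},\qquad q=|x|^2/R^2,\qquad\varphi=\tau^{-A}e^{\tau/2-R}.
\]
Since $\partial_\tau(\tau/2-R)=\frac12\big(1-\frac{\tau}{2R}\big)\le q/2$ and $0\le\Delta R\le d/R$, we have
\[
\partial_t\varphi\ge\Big(\frac A\tau-\frac q2\Big)\varphi,\qquad
a\Delta\varphi=a(q-\Delta R)\varphi\ge\Big(q-\frac{md}{R}\Big)\varphi .
\]
In addition, $|\nabla^2\varphi|\le C(q+1/R)\varphi$. Suppose $x$ is displaced by at most $|z|$. Then $\varphi$ increases by a factor of at most $e^{|z|}$. Because $R\ge1/2$, the quantity $q+1/R$ increases by a factor of at most $C(1+|z|)^4$. Hence (A1) gives
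\[
\Theta\varphi\le C_0(q+1/R)\varphi .
\]
If $C_0\kappa\le1/2$, we obtain
\[
\partial_t\varphi+a\Delta\varphi-\kappa\Theta\varphi\ge\Big(\frac A\tau-\frac{md+1}{R}\Big)\varphi\ge0,
\]
where we have used $R\ge\tau/2$. By \eqref{star}, $\int w\varphi$ is nondecreasing on $[0,T]$. At time $T$ we have $\varphi\le C\varphi_1$. At all times $R-\tau/2\le|x|^2/\tau$, so that $\varphi\ge\tau^{-A}e^{-|x|^2/\tau}$. The lemma follows.
\end{proof}

\subsection{A doubling estimate}

\begin{lem}\label{lem:doubling}
For all $\rho\ge1$ we have $J_\rho(T)\le C\rho^{2A}D$.
\end{lem}
\begin{proof}
Suppose first that $\rho^2>T$. Lemma \ref{lem:barrier} at $t=0$, together with $w(\cdot,0)\ge\theta$, gives $1\le C(1+T)^{A-d/2}D$. Since $w\le1$ and $1+T\le2\rho^2$,
\begin{equation}\label{large}
J_\rho(T)\le C\rho^d\le C\rho^{2A}D .
\end{equation}

Now suppose that $\rho^2\le T$, and let $\Lambda\ge1$. We observe that
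\begin{equation}\label{tail}
\varphi_\rho(x)\le Ce^{-\Lambda/2}\varphi_{2\rho}(x)\qquad\text{for }|x|\ge\Lambda\rho .
\end{equation}
By \eqref{Jode}, $J_\rho(T)\le CJ_\rho(T-\rho^2)$. We estimate the part of this integral over $B_{\Lambda\rho}$ by Lemma \ref{lem:barrier}. We estimate the rest by \eqref{tail}, followed by \eqref{Jode} for $J_{2\rho}$. This gives
\begin{equation}\label{iter}
J_\rho(T)\le Ce^{\Lambda^2}\rho^{2A}D+Ce^{-\Lambda/2}J_{2\rho}(T).
\end{equation}
The number $X=\sup_{\rho\ge1}\rho^{-2A}J_\rho(T)$ is finite, since $2A\ge d$. By \eqref{large} and \eqref{iter},
\[
X\le Ce^{\Lambda^2}D+C4^Ae^{-\Lambda/2}X .
\]
Choosing $\Lambda$ large yields $X\le CD$.
\end{proof}

\subsection{Proof of the supremum bound}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
By Lemma \ref{lem:doubling} and \eqref{Jode}, there is a constant $C_1$ such that
\begin{equation}\label{J2}
J_2(t)\le Ce^{C_1(T-t)}D\quad\text{for }t\le T,\qquad J_1(t)\ge cD\quad\text{for }T-2\le t\le T .
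\end{equation}

\textbf{First step: the deficit near the origin.} For $T-2\le t\le T$, \eqref{tail} and \eqref{J2} give
\[
\int_{B_\Lambda}w(x,t)\,dx\ge J_1(t)-Ce^{-\Lambda/2}J_2(t)\ge\big(c-Ce^{-\Lambda/2}\big)D .
\]
We fix $\Lambda$, independently of $\kappa$ and $T$, so that the right-hand side is at least $cD/2$.

\textbf{Second step: the drift.} Let
\[
\omega(x,t)=e^{|x|/2+C_1(T-t)},\qquad N=\sup_{x\in\rr^d,\ t\le T}\frac{w(x,t)}{\omega(x,t)}\le1 .
\]
By \eqref{drift} and (A1), $|b|\le C\kappa N\omega$. By \eqref{J2}, $\int_{Q_1(x,t)}w\le CD\,\omega(x,t)$. Lemma \ref{lem:local} therefore gives $N\le CD+C\kappa N$. For small $\kappa$ we conclude that $N\le CD$, and so $|b|\le C\kappa D\omega$.

\textbf{Third step: conclusion.} Inserting the first two steps into Lemma \ref{lem:harnack}, we find $cD/2\le C\kappa D$. Since $D>0$, this is impossible if $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
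Let $\theta=\sigma/(1+\sigma)$, let $\kappa_0$ be given by Proposition \ref{prop:kappa}, and set
\[
S=\max\big\{(1+\sigma)\|u_0\|_\infty,\ \kappa_0^{-1/(m-2)}\big\}.
\]
Suppose that $u$ exceeds $S$. By periodicity there is a first time at which $u$ takes the value $S$, say at the point $x_0$. The function $S^{-1}u(x_0+x,S^{1-m}t)$ solves \eqref{kappa} with $\kappa=S^{2-m}\le\kappa_0$, and satisfies the second line of \eqref{norm} for some $T>0$. This contradicts Proposition \ref{prop:kappa}.
\end{proof}

\section{Supremum bound for $m=2$}\label{s:crit}

\subsection{Outline}
Throughout this section $m=2$ and \eqref{stable} holds. The equation is invariant under $u\mapsto\lambda u(x,\lambda t)$, so a high density no longer provides a small parameter. We obtain one by averaging over a large scale instead. Fix a smooth probability density $\eta$ that is supported in $B_2$ and positive on $\overline{B_1}$, and let $\eta_r=r^{-d}\eta(\cdot/r)$. The main step is:

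\begin{prop}\label{prop:avg}
There is an integer $r\ge2$, depending only on $d$, $\gamma$ and the constants in (A1), such that every solution satisfying (A2) obeys $\eta_r*u\le r\|u_0\|_\infty$ on $\rr^d\times[0,\infty)$.
\end{prop}

We first show that this implies Theorem \ref{thm:crit}. We then prove an entropy estimate whose constants involve only averages of $u$, and use it to establish the proposition.

\subsection{From local averages to pointwise values}

\begin{lem}\label{lem:L1}
Let $T>0$, and let $\alpha$ be the supremum of $\int_{B_1(x)}u(y,t)\,dy$ over $x\in\rr^d$ and $t\in[0,T]$. Then $u\le2\|u_0\|_\infty+C\alpha$ on $\rr^d\times[0,T]$.
\end{lem}
\begin{proof}
We may assume that the maximum of $u$ exceeds $2\|u_0\|_\infty$. After rescaling, translating and decreasing $T$, the second line of \eqref{norm} holds with $\theta=1/2$. We must show that $\alpha\ge c$.

We apply H\"older's inequality on unit cubes and use $u\le1$ and (A1). This shows that $b=\nabla K*u$ satisfies $|b|\le C\alpha^{1-1/p}$. If $\alpha$ is small, then $|b|\le1$, and Lemma \ref{lem:harnack} with $\Lambda=1$ gives $|B_1|-\alpha\le C\alpha^{1-1/p}$. This fails for small $\alpha$.
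\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By Proposition \ref{prop:avg}, $\alpha\le Cr^{d+1}\|u_0\|_\infty$ for every $T$. We conclude by Lemma \ref{lem:L1}.
\end{proof}

\subsection{An entropy estimate}
Let $h(s)=s\log s-s+1$ and $\psi(x)=e^{-\jb{x}}$. For $s\ge0$ we have
\begin{equation}\label{h}
c\min\{|s-1|,|s-1|^2\}\le h(s)\le(s-1)^2 .
\end{equation}

\begin{lem}\label{lem:entropy}
There is $\ep_0>0$ with the following property. Let $\ep\le\ep_0$, and let $U$ be a smooth positive periodic solution of \eqref{Eep} on $\rr^d\times[-T,0]$ with
\[
U(\cdot,-T)\le1,\qquad\sup_{x,t}\int_{B_1(x)}U(y,t)\,dy\le M .
\]
Extend $U$ by zero to $t<-T$. Then, in the sense of distributions in $t<0$,
\begin{equation}\label{cacc}
\frac{d}{dt}\int h(U)\psi+c\int|\nabla U|^2\psi\le C_M\int(U-1)^2\psi .
\end{equation}
Moreover,
\begin{equation}\label{L2}
\int_{-1}^0\int(U-1)^2\psi\le C_M .
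\end{equation}
\end{lem}
\begin{proof}
Let $\zeta=\psi^{1/2}$ and $f=U-1$. For $t>-T$,
\begin{equation}\label{ent}
\begin{split}
\frac{d}{dt}\int h(U)\psi={}&-\int\big(2|\nabla U|^2-\nabla U\cdot K^\ep*\nabla U\big)\psi\\
&-\int U\log U\,\big(2\nabla U-K^\ep*\nabla U\big)\cdot\nabla\psi .
\end{split}
\end{equation}
We have $|\zeta(x)-\zeta(y)|\le(e^{|x-y|/2}-1)\zeta(y)$, and (A1) gives $\int|K^\ep(z)|(e^{|z|/2}-1)\,dz\le C\ep$. Hence
\[
\big\|\zeta\,K^\ep*\nabla U-K^\ep*(\zeta\nabla U)\big\|_{L^2}\le C\ep\|\zeta\nabla U\|_{L^2}.
\]
By Plancherel's theorem and \eqref{stable}, the first term on the right-hand side of \eqref{ent} is at most $-(\gamma-C\ep)\|\zeta\nabla U\|_{L^2}^2$. The second is at most $C\|\zeta U\log U\|_{L^2}\|\zeta\nabla U\|_{L^2}$. For small $\ep$ we obtain
\begin{equation}\label{ent2}
\frac{d}{dt}\int h(U)\psi+\frac\gamma2\int|\nabla U|^2\psi\le C\int(U\log U)^2\psi\le C\int\big(f^2+|f|^{2+1/d}\big)\psi .
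\end{equation}

On each unit cube $I$ we have $\|f\|_{L^1(I)}\le C_M$. Let $s=2d/(d-1)$, with $s=\infty$ if $d=1$. The embedding $H^1(I)\subset L^s(I)$ is compact. Therefore, for every $\nu>0$,
\begin{gather*}
\int_I|f|^{2+1/d}\le\|f\|_{L^1(I)}^{1/d}\|f\|_{L^s(I)}^2\le\nu\int_I|\nabla f|^2+C_{M,\nu}\int_If^2,\\
\int_If^2\le\nu\int_I|\nabla f|^2+C_{M,\nu}.
\end{gather*}
The weight $\psi$ is comparable to a constant on each cube, so we may sum these inequalities against it. The first, inserted in \eqref{ent2}, gives \eqref{cacc} for $t>-T$. The estimate is trivial for $t<-T$. At $t=-T$ the function $\int h(U)\psi$ jumps downward, since $h\le h(0)$ on $[0,1]$. Thus \eqref{cacc} holds for all $t<0$.

The second inequality and \eqref{cacc} give
\[
\frac{d}{dt}\int h(U)\psi+\int f^2\psi\le C_M .
\]
Since $h(U)\le f^2$, it follows that $\int h(U)\psi\le C_M$ at all times. Integrating over $(-1,0)$ yields \eqref{L2}.
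\end{proof}

\subsection{Proof of the bound on averages}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Suppose that the claim fails for every $r=n\ge2$, with kernels $K_n$ that satisfy (A1) and \eqref{stable} with the same constants. We stop the $n$th solution at the first time $\eta_n*u$ reaches $n\|u_0\|_\infty$. We then translate, shrink space by the factor $n$, and divide by $n\|u_0\|_\infty$, rescaling time accordingly. This gives solutions $u_n$ on $\rr^d\times[-T_n,0]$, with kernels $K_n^{1/n}$, such that
\begin{equation}\label{seq}
\eta*u_n\le1,\qquad(\eta*u_n)(0,0)=1,\qquad u_n(\cdot,-T_n)\le1/n .
\end{equation}
We extend $u_n$ by zero to $t<-T_n$.

\textbf{First step: choice of a scale.} For $R\ge1$ we define
\[
E_n(R)^2=\frac1{|Q_R|}\int_{Q_R}(u_n-1)^2 .
\]
The function $u_n(Rx,R^2t)$ solves the equation with kernel $K_n^{1/(nR)}$. By \eqref{seq}, its integral over any unit ball is at most a constant $M$ that depends only on $d$ and $\eta$. For large $n$, Lemma \ref{lem:entropy} applies to it, and \eqref{L2} gives $E_n(R)\le C$.

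Hence $R^{-1/2}E_n(R)$ attains its maximum over $[1,\infty)$ at some $R_n$. The maximum is positive, since $u_n$ vanishes in the distant past. We set
\[
e_n=E_n(R_n)\in(0,C],\qquad U_n(x,t)=u_n(R_nx,R_n^2t),\qquad g_n=\frac{U_n-1}{e_n}.
\]
Then
\begin{equation}\label{growth}
\frac1{|Q_1|}\int_{Q_1}g_n^2=1,\qquad\frac1{|Q_\rho|}\int_{Q_\rho}g_n^2\le\rho\quad\text{for all }\rho\ge1/R_n .
\end{equation}
Passing to a subsequence, we may assume that $e_n\to e\ge0$ and $\hat K_n(0)\to k\le2-\gamma$.

\textbf{Second step: compactness.} Fix $L>0$. By \eqref{growth}, $\int_{-L-1}^0\int g_n^2\psi\le C_L$. We multiply \eqref{cacc} by a cutoff in time and use \eqref{h} to find
\[
\sup_{-L\le t\le0}\int h(U_n)\psi+\int_{-L}^0\int|\nabla U_n|^2\psi\le C_Le_n^2 .
\]
The lower bound in \eqref{h} and the Cauchy--Schwarz inequality then give
\begin{equation}\label{bounds}
\sup_{-L\le t\le0}\int|g_n|\psi+\int_{-L}^0\int|\nabla g_n|^2\psi\le C_L .
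\end{equation}
By the Gagliardo--Nirenberg inequality, $g_n$ and $U_n$ are bounded in $L^{2+2/d}(Q_\rho)$ for every $\rho$.

Let $\tau_n=T_n/R_n^2$ and $\tilde K_n=K_n^{1/(nR_n)}$. We have
\begin{equation}\label{geq}
\partial_tg_n=\dv\Big(U_n\big(2\nabla g_n-\tilde K_n*\nabla g_n\big)\Big)+e_n^{-1}U_n(\cdot,-\tau_n)\,\delta_{t=-\tau_n}.
\end{equation}
The flux is bounded in $L^s(Q_\rho)$ for some $s>1$. If $e>0$, the last term tends to zero in total variation on every $Q_\rho$, by \eqref{seq}. If $e=0$, then $\tau_n\to\infty$, because $g_n=-1/e_n$ for $t<-\tau_n$ and \eqref{growth} holds. In that case the last term vanishes on $Q_\rho$ for large $n$.

By the Aubin--Lions--Simon lemma \cite{JS} and the bound in $L^{2+2/d}$, a subsequence of $g_n$ converges strongly in every $L^2(Q_\rho)$ to some $g$. By \eqref{geq}, we may also assume that, for each $\chi\in C_c^\infty(\rr^d)$, the functions $t\mapsto\int g_n\chi$ converge to a continuous limit, uniformly on compact subsets of $(-\infty,0]$.

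For such $\chi$ we have $\tilde K_n*\chi\to k\chi$ in $L^2(\psi^{-1}dx)$. So \eqref{bounds} implies that $\tilde K_n*\nabla g_n$ converges weakly to $k\nabla g$ in $L^2(Q_\rho)$. Passing to the limit in \eqref{geq}, we obtain
\begin{equation}\label{limit}
\partial_tg=(2-k)\dv\big((1+eg)\nabla g\big)\qquad\text{in }\rr^d\times(-\infty,0).
\end{equation}

\textbf{Third step: the limit is constant.} If $e=0$, then \eqref{limit} is the heat equation. The interior gradient estimate and \eqref{growth} give $|\nabla g|\le C\rho^{-1/2}$ in $Q_{\rho/2}$ for all $\rho\ge1$. Hence $g$ is constant.

If $e>0$, then $U=1+eg$ is a nonnegative distributional solution of $\partial_tU=(1-k/2)\Delta U^2$, and its integral over any unit ball is at most $M$. By (F3), $U$ is continuous and bounded. We apply (F1) to $U(\rho x,\rho^2t)$ and let $\rho\to\infty$. Again $g$ is constant.

In both cases the first relation in \eqref{growth} shows that $|g|\equiv1$.

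\textbf{Fourth step: conclusion.} If $R_n\ge2$ along a subsequence, then we may take $\rho=1/2$ in \eqref{growth}. In the limit this gives $1\le1/2$, which is false.

Otherwise we may assume that $R_n\to R\in[1,2]$. The second relation in \eqref{seq} says that $(\eta_{1/R_n}*g_n)(0,0)=0$. The functions $\eta_{1/R_n}$ converge uniformly to $\eta_{1/R}$ and are supported in $B_2$. By \eqref{bounds} and the convergence at time $0$ obtained in the second step, $(\eta_{1/R}*g)(0,0)=0$. This contradicts $|g|\equiv1$.
\end{proof}

\section{Proofs of the corollary and of optimality}\label{s:rest}

\begin{proof}[Proof of Corollary \ref{cor}]
By scaling, it suffices to treat $\ep=1$. Let $\varrho_j$ be smooth, even probability densities supported in $B_{1/j}$ with $\hat\varrho_j\ge0$. The kernels $K_j=K*\varrho_j$ satisfy (A1) uniformly in $j$, and $\sup\hat K_j\le\sup\hat K$. Choose smooth positive periodic data $u_{0,j}\le\|u_0\|_\infty+1/j$ that converge to $u_0$ almost everywhere.

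For fixed $j$, the function $\Delta K_j*u_j$ is bounded in terms of the conserved mass per period. By the maximum principle, the solution $u_j$ stays between $e^{-C_jt}\min u_{0,j}$ and $e^{C_jt}\max u_{0,j}$. The equation is thus uniformly parabolic on bounded time intervals, and $u_j$ is global and satisfies (A2).

Theorem \ref{thm:super} or Theorem \ref{thm:crit} bounds $u_j$ uniformly in $j$. By (F1), a subsequence converges locally uniformly for $t>0$. Since $\nabla K_j\to\nabla K$ in $L^1$, dominated convergence allows us to pass to the limit in the distributional formulation, including the initial condition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) Suppose that such a constant exists. Let $u$ be the solution with datum $S(1+\frac12\cos x_1)$, regarded as a function on $(\rr/2\pi\mathbb Z)^d$. The functions $v_S=S^{-1}u(x,t/S)$ are bounded uniformly in $S\ge1$ and in time, and they solve
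\[
\partial_tv_S=S^{m-2}\Delta v_S^m-\dv(v_S\nabla K*v_S).
\]
As $S\to\infty$, a subsequence converges weakly-$*$, locally uniformly in time, to a bounded solution of $\partial_tv+\dv(v\nabla K*v)=0$ with datum $1+\frac12\cos x_1$. The velocity $\nabla K*v$ is smooth in $x$. So $v$ is given by the method of characteristics, and it is smooth and positive. With integrals over one period,
\[
\frac d{dt}\int v\,K*v=2\int v|\nabla K*v|^2\ge0,\qquad
\frac d{dt}\int v\log v=\int\nabla v\cdot K*\nabla v .
\]
The first identity shows that $\sum_{\xi\in\mathbb Z^d\setminus\{0\}}\hat K(\xi)|\hat v(\xi,t)|^2$ stays above its positive initial value. Since $\hat K>0$, the second then shows that $\int v\log v\to\infty$. This contradicts the boundedness of $v$.

(2) Let $u$ be the solution given by (F4). By uniqueness it is radial. We may assume that $H=\sup_t\|u(t)\|_\infty$ is finite. The energy $\mathcal E$ in (F4) satisfies
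\[
\mathcal E(u_0)=\Big(1-\frac12\int K\Big)|B_R|+O(R^{d-1})\le-cR^d
\]
for large $R$. It is bounded below along the solution, because $K$ is bounded and mass is conserved. By \eqref{energy} and the Cauchy--Schwarz inequality, there are times $t_n\to\infty$ at which $\mathcal E(u)\le\mathcal E(u_0)$ and
\[
\int\big|\nabla u^2-u\nabla K*u\big|\to0 .
\]
In particular, $u(t_n)^2$ is bounded in $BV$. A subsequence of $u(t_n)$ converges in $L^1_{\rm loc}$ to a function $\bar u\in L^1$ with $0\le\bar u\le H$ and $\nabla\bar u^2=\bar u\nabla K*\bar u$.

Radial symmetry gives $\int_{B_1(x)}u\le C_R|x|^{1-d}$ for $|x|\ge2$. So $K*u\to0$ as $|x|\to\infty$, uniformly in time, and $\int u(t_n)K*u(t_n)\to\int\bar u\,K*\bar u$. Hence
\[
\frac H2\Big(\int K\Big)\int\bar u\ge\frac12\int\bar u\,K*\bar u\ge-\mathcal E(u_0)\ge cR^d .
\]
The stationary equation is homogeneous, so $\bar u/\int\bar u$ is a stationary solution of mass one. By (F5) it is independent of $R$ up to translation. Therefore $H\ge\|\bar u\|_\infty=c\int\bar u$. Combining the last two estimates gives $H^2\ge cR^d$.
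\end{proof}

\appendix
\section{}

We collect the results from the literature that were used above.

\smallskip\noindent
\textbf{(F1)} Let $m>1$, and let $0\le u\le M$ be a continuous weak solution of $\partial_tu=\Delta u^m-\dv(ub)$ in $Q_r$ with $|b|\le M$. Then $u$ is H\"older continuous in $Q_{r/2}$, with exponent and norm depending only on $d$, $m$, $r$ and $M$. See DiBenedetto and Friedman \cite{DF} for $b=0$, and Kim and Zhang \cite{KZ} in general.

\smallskip\noindent
\textbf{(F2)} Let $\mathsf a$ be measurable and lie between two positive constants, and let $F$ and $f$ be bounded. If $v\ge0$ is continuous and satisfies $\partial_tv\ge\dv(\mathsf a\nabla v)+\dv F-f$ weakly in $B_{2\Lambda}\times(T-3,T]$, then
\[
\int_{T-2}^{T-1}\int_{B_\Lambda}v\le C_\Lambda\big(v(0,T)+\|F\|_\infty+\|f\|_\infty\big).
\]
If $v\ge0$ is continuous and satisfies $\partial_tv=\dv(\mathsf a\nabla v)+\dv F$ weakly in $Q_r$, then
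\[
v(0,0)\le C_r\Big(\int_{Q_r}v+\|F\|_\infty\Big).
\]
These are the weak Harnack inequality and the local maximum principle; see Trudinger \cite{Tru} and Lieberman \cite[Chapter VI]{Lie}.

\smallskip\noindent
\textbf{(F3)} A nonnegative distributional solution of \eqref{PME} with $u^m\in L^1_{\rm loc}$ is locally H\"older continuous \cite{DK93}. If it is defined in $B_2\times(-4,0)$, then its supremum over $B_1\times(-1,0)$ is bounded in terms of $d$, $m$ and $\sup_t\int_{B_2}u$; see \cite{DK84} and \cite[Chapter 1]{DaK}.

\smallskip\noindent
\textbf{(F4)} Let $d\ge3$, $m=2$, and let $K$ be a positive multiple of $e^{-|x|^2}$. For bounded, nonnegative, compactly supported data, \eqref{E} has a unique global weak solution that is bounded on bounded time intervals. It conserves mass. With $\mathcal E(u)=\int u^2-\frac12\int u\,K*u$, it satisfies, for almost every $t$,
\begin{equation}\label{energy}
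\mathcal E(u(t))+\int_0^t\int u\,|\nabla(2u-K*u)|^2\le\mathcal E(u_0).
\end{equation}
See \cite{BS,BRB}.

\smallskip\noindent
\textbf{(F5)} For the same $K$ and each prescribed mass, the equation $\nabla u^2=u\nabla K*u$ has, up to translation, at most one nonnegative solution $u\in L^1\cap L^\infty$ with $u^2\in H^1_{\rm loc}$. This is the case $m=2$ of the uniqueness theorem in \cite{DYY}.

\end{document}
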